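\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newcounter{aux}
\newtheorem{prop}[aux]{Proposition}
\newtheorem{lemma}[aux]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[aux]{Definition}

\newcommand{\orc}{\mathcal L_+}
\newcommand{\intr}{\operatorname{int}}

\title{Sparkling saddle loops and a pair of affine contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a dissipative saddle on a surface have a separatrix loop, and let its other unstable separatrix wind onto the loop along a handle. I.~Shilin proved that, near the unstable manifold, all generic one-parameter unfoldings of such fields are strongly equivalent and strongly structurally stable, and that their bifurcation diagrams are Cantor sets of Hausdorff dimension zero. His proof is a reduction to theorems of Boyd and Veerman on Cherry flows and circle maps. We give a direct proof that uses neither these theorems nor rotation numbers. One application of the contraction principle turns the whole family of return maps into a fixed pair of affine contractions with a moving point of discontinuity. The assertions are then read off from this model.
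\end{abstract}

\section{Introduction}

Let $P$ be a hyperbolic saddle of a vector field on a closed surface $M$, and let two of its separatrices form a loop. The other two separatrices are called \emph{free}. The saddle is \emph{dissipative} if the sum of its eigenvalues is negative. A two-sided loop of a dissipative saddle attracts the nearby trajectories on one of its sides, the \emph{monodromic} one. On the sphere the free unstable separatrix cannot reach that side. It can do so if $M$ contains a \emph{handle}, that is, a torus with a disk removed.

\begin{defin}[\cite{S}]\label{def:class}
A smooth field $v$ on $M$ is of class $\orc(M)$ if it has a dissipative saddle $P$ with a two-sided loop, the free unstable separatrix of $P$ winds onto this loop from the monodromic side, and a narrow neighborhood of $W^u(P)$ is a handle. An unfolding $V=\{v_\theta\}_{\theta\in[-1,1]}$ of $v=v_0$ is \emph{generic} if it splits the loop with non-zero speed.
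\end{defin}

When a planar loop is broken, separatrices that used to wind onto it form infinitely many saddle connections. Such \emph{sparkling} connections go back to Malta and Palis~\cite{MP}; see also~\cite{IKS}. For a field of class $\orc(M)$ the new connections are again loops of $P$, and each of them generates further loops. Shilin described the resulting bifurcation in the following theorem, which is the main subject of this paper. Recall that the \emph{bifurcation diagram} of a family consists of the parameter values at which the field is not structurally stable.

\begin{theorem}[{\cite[Theorem 2]{S}}]\label{thm:main}
Let $V$ be a generic unfolding of $v\in\orc(M)$. There are an arbitrarily short segment $J$ with $0\in\intr J$ and an arbitrarily narrow neighborhood $U$ of $W^u(P)$ for which the following holds.
\begin{enumerate}
\item The restriction $V|_{J\times U}$ is strongly structurally stable.
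\item Its bifurcation diagram is a Cantor set that contains $0$ and lies on one side of $0$. The saddle has a loop exactly at the two extreme points of this set and at the endpoints of its gaps. Whenever there is a loop, the free unstable separatrix winds onto it.
\item For each $n\ge1$ the diagram is covered by $n^2+1$ intervals of length $O(2^{-n})$. In particular, its Hausdorff and box dimensions are zero.
\item If $\tilde V$ is a generic unfolding of a field of class $\orc(\tilde M)$, then the segments and neighborhoods for $V$ and $\tilde V$ can be chosen so that the two restrictions are strongly equivalent.
\end{enumerate}
\end{theorem}

The covering in assertion 3 is slightly more than is stated in~\cite{S}, where only the Hausdorff dimension is considered. The other result of~\cite{S} answers, for surfaces with handles, a question of Arnold~\cite{AAIS} on finiteness of the number of generic bifurcation diagrams. We obtain it as a corollary of our proof.

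\begin{theorem}[{\cite[Theorem 1]{S}}]\label{thm:germs}
Let $M$ be a closed connected surface that contains a handle. There are infinitely many germs of bifurcation diagrams, pairwise non-equivalent under homeomorphisms of the parameter, each of which occurs in every family of some non-empty open set of one-parameter families on $M$.
\end{theorem}

In~\cite{S}, Theorem~\ref{thm:main} is proved by completing a trapping neighborhood of $W^u(P)$ to a torus and reversing time. The family is then modified twice, to make the Poincar\'e map of a global section expanding and to make it monotone in the parameter. After that the equivalence comes from Boyd's work on Cherry fields~\cite{B}, and the dimension from a theorem of Veerman~\cite{V}.

We leave the family as it is and make three observations. First, if we also use the trajectories that approach $P$ near its free stable separatrix, then both branches of the return map to a short transversal extend to the whole transversal, as contractions with disjoint images. Second, if the transversal is short enough, both contractions are already monotone in the parameter. Third, two such contractions are simultaneously conjugate to two fixed affine maps. The only trace of the parameter is then the position $c(\theta)$ of the discontinuity, and $c$ is strictly monotone. So two unfoldings are matched by setting $\tilde c(\tilde\theta)=c(\theta)$, before anything is known about their dynamics. The cycles of the affine model do not move with $c$, and this makes its bifurcation diagram easy to find.

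Several ingredients are known. Contracting return maps with two branches are a classical tool for homoclinic bifurcations; see \cite{TS,H}. Nogueira, Pires and Rosales~\cite{NPR} studied fixed contractions with disjoint images and variable discontinuities. The way we obtain a cycle from a finite backward orbit in Lemma~\ref{lem:cover} is their invariant partition argument. The combinatorics of the model is that of the ordered orbits of the doubling map~\cite{BS}, and zero-dimensionality for related affine families is proved in~\cite{LN,G}. The estimates of Lemma~\ref{lem:saddle} are standard; compare \cite[Lemma~5]{IKS}. The examples for Theorem~\ref{thm:germs} use Cherry cells, as in~\cite{S}. We prove all that we need, apart from the two textbook theorems recalled in the next section.

\section{Families of vector fields on surfaces}

Fields and families are $C^\infty$. We regard a family $\{v_\theta\}_{\theta\in J}$ as a flow on $J\times M$ that preserves $\theta$. Restrictions of two families to sets $Q\subset J\times M$ and $\tilde Q\subset\tilde J\times\tilde M$ are \emph{strongly equivalent} if there is a homeomorphism $Q\to\tilde Q$ of the form $(\theta,p)\mapsto(\tau(\theta),H_\theta(p))$, with $\tau\colon J\to\tilde J$ a homeomorphism, that sends oriented trajectories to oriented trajectories. The restriction of $V$ to $J\times U$ is \emph{strongly structurally stable} if it is strongly equivalent to the restriction of every nearby family to the same set.

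A \emph{trapping region} is a compact set $U\subset M$ with smooth boundary which all fields of the family cross transversally inward. Small perturbations of the family on $J\times U$ extend to small perturbations on $M$, so we consider only the latter. Denote by $A$ the union of the trajectories that lie entirely in $J\times U$.

\begin{lemma}\label{lem:crop}
Let $U$, $\tilde U$ be trapping regions for two families. Let $Q\supset J\times U$ be a forward invariant set all of whose trajectories meet $J\times U$, and let $\tilde Q$ be such a set for the second family. If a strong equivalence $H\colon Q\to\tilde Q$ maps $A$ onto $\tilde A$, then the restrictions to $J\times U$ and $\tilde J\times\tilde U$ are strongly equivalent.
\end{lemma}

\begin{proof}
The trajectory of a point of $\tilde Q\setminus\tilde A$ crosses $\tilde J\times\partial\tilde U$ exactly once. The crossing point $q$ and the time $t$ counted from it are continuous coordinates. Since $H$ is a bijection on trajectories, $q\circ H$ is a continuous bijection $J\times\partial U\to\tilde J\times\partial\tilde U$, hence a homeomorphism. Therefore
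\[
H(J\times U)=\tilde A\cup\{t\ge\sigma(q)\},\qquad \tilde J\times\tilde U=\tilde A\cup\{t\ge0\}
\]
for a continuous function $\sigma$. Fix $t_*>\max|\sigma|$. Compose $H$ with the map that sends $[\sigma(q),t_*]$ affinely onto $[0,t_*]$ on each trajectory and is the identity on $\tilde A\cup\{t\ge t_*\}$.
\end{proof}

We use two classical results.
\begin{itemize}
\item \emph{The stable manifold theorem with parameters}~\cite{HPS}. Near a hyperbolic saddle there is a chart, smooth in $\theta$, whose axes are the local invariant manifolds. It depends continuously on the family in any finite smoothness.
\item \emph{Peixoto's theorem}~\cite[Ch.~4]{PM}. Suppose that the non-wandering set of a field on a closed surface consists of finitely many hyperbolic singular points and cycles, and that there are no saddle connections. Such a field is called \emph{Morse--Smale}. It is equivalent to every nearby field by a homeomorphism close to the identity.
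\end{itemize}
A Morse--Smale field in a trapping region is structurally stable too. To see this, cap each boundary circle by a disk with a source, and apply Lemma~\ref{lem:crop} to the complement of these sources, with $J$ a point.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The main proposition}

\begin{defin}
Let $I=[-\delta,\delta]$. A \emph{contracting pair} over $J$ consists of two $C^1$ maps $f_0,f_1\colon J\times I\to\intr I$, written $f_{i,\theta}(x)$, that are strictly increasing in $x$ and satisfy
\begin{equation}\label{eq:pair}
\partial_xf_i<\tfrac12,\qquad \partial_\theta f_i>0,\qquad f_{0,\theta}(\delta)<f_{1,\theta}(-\delta).
\end{equation}
Two pairs are \emph{conjugate} if there is a homeomorphism $(\theta,x)\mapsto(\tau(\theta),h_\theta(x))$ from $J\times I$ onto $\tilde J\times\tilde I$, increasing in $x$, such that
\[
h_\theta(0)=0,\qquad h_\theta\circ f_{i,\theta}=\tilde f_{i,\tau(\theta)}\circ h_\theta\quad\text{on } I,\quad i=0,1.
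\]
\end{defin}

\begin{prop}\label{prop:main}
Let $V$ be a generic unfolding of $v\in\orc(M)$. After replacing $\theta$ by $-\theta$ if necessary, there are a segment $J_0$ around $0$, an arbitrarily narrow trapping region $U\supset W^u(P)$, a transversal $\Sigma\cong I$ depending smoothly on $\theta$, and a contracting pair over $J_0$ with $f_{0,0}(0)=0$, which have the following properties.
\begin{enumerate}
\item[(a)] Every trajectory starting in $U$ tends to $P$ or crosses $\Sigma$, and every trajectory starting on $\Sigma$ enters $U$. The point $0\in\Sigma$ lies on a local stable separatrix. The return map of $\Sigma$ equals $f_{0,\theta}$ for $x>0$ and $f_{1,\theta}$ for $x<0$. The unstable separatrices first meet $\Sigma$ at $f_{0,\theta}(0)$ and $f_{1,\theta}(0)$.
\item[(b)] Every family close to $V$ has a contracting pair satisfying {\rm(a)} with the same $J_0$, $U$, $I$. This pair depends continuously on the family.
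\item[(c)] If the pairs of two families as above are conjugate over subsegments $J$ and $\tilde J$, then the restrictions of these families to $J\times U$ and $\tilde J\times\tilde U$ are strongly equivalent.
\end{enumerate}
\end{prop}

The proof is given in Section~\ref{sec:proof}. First we derive the theorem.

\subsection{Straightening a contracting pair}

On $Z=[-1,1]$ consider the maps
\[
L_0(z)=z/5,\qquad L_1(z)=(z+3)/5.
\]
Their fixed points are $0$ and $3/4$. The complement of their images consists of three \emph{holes}: $[-1,-\frac15)$, $(\frac15,\frac25)$ and $(\frac45,1]$. For a word $\omega=i_1\dots i_n$ put $L_\omega=L_{i_1}\circ\dots\circ L_{i_n}$, and define $f_{\omega,\theta}$ in the same way. Let $Z_n$ be the union of the $2^n$ disjoint segments $L_\omega Z$ with $|\omega|=n$. The set $Z_n\setminus Z_{n+1}$ consists of the images of the holes under these $L_\omega$. The holes and all their images are dense in $Z$.

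\begin{lemma}\label{lem:straight}
For any contracting pair over $J_0$ there are increasing homeomorphisms $\pi_\theta\colon Z\to I$, continuous in $(\theta,z)$, such that
\begin{equation}\label{eq:conj}
\pi_\theta\circ L_i=f_{i,\theta}\circ\pi_\theta,\qquad i=0,1.
\end{equation}
For $|z|<1$ the point $\pi_\theta(z)$ is strictly increasing in $\theta$. The map $\pi$ depends continuously on the pair.
\end{lemma}

\begin{proof}
Consider the continuous maps $\pi\colon J_0\times Z\to I$ that are non-decreasing in each variable and satisfy $\pi_\theta(\pm1)=\pm\delta$. They form a complete space in the uniform metric. Given $\pi$, define a new map as $f_{i,\theta}\circ\pi_\theta\circ L_i^{-1}$ on $L_iZ$, as $\pm\delta$ at $\pm1$, and by affine interpolation on the holes. By~\eqref{eq:pair} it belongs to the same space. Its values on the holes do not depend on $\pi$, so this operator contracts distances by a factor of $1/2$. Its fixed point satisfies~\eqref{eq:conj} and depends continuously on the pair.

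The map $\pi_\theta$ is injective on each hole and, by~\eqref{eq:conj}, on each image of a hole. These intervals are dense, so $\pi_\theta$ is a homeomorphism. Strict monotonicity in $\theta$ follows from~\eqref{eq:conj} on $L_0Z\cup L_1Z$, and then by interpolation inside the holes.
\end{proof}

It follows that
\[
c(\theta)=\pi_\theta^{-1}(0)
\]
is a continuous, strictly decreasing function. For the family $V$ we have $c(0)=0$, because $\pi_0(0)$ is the unique fixed point of $f_{0,0}$. Take a large $n_*$ and set
\[
c_*=L_0^{n_*}(1/3),\qquad J=c^{-1}([-c_*,c_*]).
\]
This is the segment $J$ of the theorem.

\subsection{Equivalence and stability}

Consider a second contracting pair over a segment $\tilde J$. Suppose that $\chi$ is an increasing homeomorphism of $Z$ that commutes with $L_0$ and $L_1$ and maps $c(J)$ onto $\tilde c(\tilde J)$. Then
\[
\tau=\tilde c^{\,-1}\circ\chi\circ c,\qquad h_\theta=\tilde\pi_{\tau(\theta)}\circ\chi\circ\pi_\theta^{-1}
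\]
is a conjugacy of the pairs. Indeed, it intertwines them by~\eqref{eq:conj}, and $h_\theta(0)=\tilde\pi_{\tau(\theta)}(\tilde c(\tau(\theta)))=0$. By Proposition~\ref{prop:main}(c) the restricted families are strongly equivalent.

For assertion 4, choose the same $n_*$ for both unfoldings and take $\chi=\mathrm{id}$.

For assertion 1, let $\tilde V$ be close to $V$ and let $\tilde J=J$. The ends of $\tilde c(J)$ are close to $\pm c_*$, so they equal $L_0^{n_*}(z_\pm)$ with $z_\pm$ close to $\pm1/3$. The points $\pm1/3$ are interior points of two different holes. Define $\chi$ on each hole as an increasing homeomorphism of that hole, with $\chi(\pm1/3)=z_\pm$. Extend it to the images of the holes by $\chi\circ L_\omega=L_\omega\circ\chi$, and to $\bigcap Z_n$ by the identity. We get an increasing bijection of $Z$, hence a homeomorphism, and it has the required properties.

\subsection{The model family}

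The map $\pi_\theta$ conjugates the return map of $\Sigma$ to $T_{c(\theta)}$, where
\[
T_c(z)=L_0(z)\ \text{ for } z\ge c,\qquad T_c(z)=L_1(z)\ \text{ for } z\le c.
\]
An orbit may use either branch at $z=c$; the two choices represent the two unstable separatrices. A \emph{cycle} is a periodic orbit. Since $L_0Z$ and $L_1Z$ are disjoint, a point has at most one preimage and is reached by a definite branch. Hence a cycle contains the preimages of its points, and an orbit that is off a cycle at some moment never meets it later.

If a cycle $\Gamma$ uses both branches, denote by $\alpha$ the largest point at which it uses $L_1$, and by $\beta$ the smallest point at which it uses $L_0$. Then $\alpha<\beta$, and $\Gamma$ is a cycle of $T_c$ exactly when $c\in[\alpha,\beta]$. We call $(\alpha,\beta)$ the \emph{plateau} of $\Gamma$. The only other cycles are $\{0\}$ and $\{3/4\}$; their plateaus are $[-1,0)$ and $(3/4,1]$. In all cases $\Gamma$ is a cycle of $T_c$ that avoids $c$ if $c$ is in the plateau, and a cycle through $c$ if $c$ is in its boundary relative to $Z$.

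\begin{lemma}\label{lem:attract}
If $T_c$ has a cycle $\Gamma$, then every orbit eventually uses the same branches as an orbit in $\Gamma$, and so converges to $\Gamma$. In particular, $T_c$ has at most one cycle.
\end{lemma}

\begin{proof}
If $\Gamma=\{0\}$, then $c\le0$. An orbit that uses $L_1$ once is positive from then on and uses only $L_0$. The case $\Gamma=\{3/4\}$ is symmetric. So let $\Gamma$ use both branches, and consider an orbit off $\Gamma$.

\emph{Step 1: the orbit enters $(\alpha,\beta)$.} Any other component of $Z\setminus\Gamma$ lies on one side of $[\alpha,\beta]$, so one branch maps it into a component. An inner component, that is, one with both ends in $\Gamma$, goes onto an inner component five times shorter. This cannot continue forever. The two outer components go into inner ones, because $\Gamma$ meets both $L_0Z$ and $L_1Z$.

\emph{Step 2: afterwards it follows $\Gamma$ and avoids $c$.} Suppose that the orbit is at $z\in(\alpha,\beta)$ and uses $L_1$ there, so $z\le c$. Take as a companion the orbit of $\alpha$ in $\Gamma$. After each step with a common branch, our orbit is to the right of the companion, at a distance less than $c-\alpha$. If the companion next uses $L_1$, it is at most $\alpha$, so our orbit is to the left of $c$. If it next uses $L_0$, it is at least $c$, so our orbit is to the right of $c$. By induction the branches always agree. If $L_0$ is used at $z$, take the orbit of $\beta$ instead.
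\end{proof}

Thus the closures of different plateaus are disjoint. Let $K$ be the complement in $Z$ of all plateaus.

\begin{lemma}\label{lem:cover}
For $n\ge1$, the set $K$ lies in $Z_n$ and meets at most $n^2+1$ of its components. It is a Cantor set with extreme points $0$ and $3/4$, and the components of $Z\setminus K$ are the plateaus.
\end{lemma}

\begin{proof}
Let $c\notin Z_n$. Then the backward orbit of $c$, including $c$, has at most $n$ points. Its complement has at most $n+1$ components, and each is mapped by one branch into a component. So some component returns into itself under a composition of at most $n+1$ branches. The fixed point of this composition lies in the closure of the component and generates a cycle of $T_c$. The cycle avoids $c$, because its points have preimages of all orders. Hence $Z\setminus Z_n$ is covered by plateaus of cycles of period at most $n+1$.

Let us count these. Suppose a cycle $z_1<\dots<z_q$ uses $L_1$ at $p$ points, necessarily the first $p$. Both branches increase and $L_0Z$ lies to the left of $L_1Z$, so $z_j$ goes to $z_{j-p}$, with indices taken modulo $q$. Thus $p$ and $q$ determine the sequence of branches along the orbit of $z_1$. They therefore determine $z_1$, the fixed point of their composition. There are at most $n^2$ pairs with $1\le p<q\le n+1$. Removing the corresponding plateaus from $[0,3/4]$ leaves at most $n^2+1$ segments. They cover $K$, and each of them lies in one component of $Z_n$.

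The set $K$ is closed, and it is nowhere dense because $K\subset\bigcap Z_n$. The closures of the plateaus are disjoint, so $K$ contains the boundary points of all plateaus. It has no isolated points, since such a point would be a common end of two plateaus.
\end{proof}

\subsection{The bifurcation diagram}\label{sec:diagram}

We now translate these lemmas by means of Proposition~\ref{prop:main}(a). Write $c=c(\theta)$.

The saddle has a loop exactly when an unstable separatrix reaches $0\in\Sigma$. This means that $c$ lies on a cycle $\Gamma$ of $T_c$, that is, $c$ is a boundary point of a plateau. Suppose that $\Gamma$ uses $L_i$ at $c$. The free unstable separatrix corresponds to the orbit of $L_{1-i}(c)$. This point is off $\Gamma$, so its orbit never hits $c$. By Lemma~\ref{lem:attract} the orbit converges to $\Gamma$ and eventually uses the same branches. So the free separatrix winds onto the loop.

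If $c\notin K$, then $T_c$ has a cycle avoiding $c$, and $v_\theta$ has a hyperbolic attracting cycle in $U$ and no loop. By Lemma~\ref{lem:attract} every trajectory in $U$ tends to this cycle or to $P$, and both unstable separatrices tend to the cycle. Trajectories that pass near $P$ follow these separatrices, so the non-wandering set consists of $P$ and the cycle. Thus $v_\theta|_U$ is Morse--Smale and structurally stable.

If $c\in K$, then $c$ is a limit both of ends of plateaus and of their interior points. Hence $v_\theta$ is a limit of fields with a loop and of fields without one, and it is not structurally stable.

So the bifurcation diagram is $J\cap c^{-1}(K)$. The points $\pm c_*$ lie in images of holes and are therefore outside $K$. Assertion 2 now follows from Lemma~\ref{lem:cover}.

Finally, let $m>0$ be a lower bound for $\partial_\theta f_0$ and $\partial_\theta f_1$, and let $|\omega|=n\ge1$. By the chain rule, $\partial_\theta f_\omega\ge m$ and $0\le\partial_xf_\omega\le2^{-n}$. If $c(\theta)\in L_\omega Z$, then $0\in f_{\omega,\theta}(I)$, so $|f_{\omega,\theta}(0)|\le2^{-n}\delta$. This confines $\theta$ to an interval of length $2^{1-n}\delta/m$. Together with Lemma~\ref{lem:cover}, this proves assertion~3. It remains to prove the proposition.

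\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:proof}

Fix an arbitrarily narrow neighborhood of $W^u(P)$. By Definition~\ref{def:class} we may assume it orientable. The chart and all arcs of trajectories below are chosen inside it.

\subsubsection*{Passing the saddle}

Take a chart $(\xi,\eta)$ whose axes are the local invariant manifolds. After rescaling, near the square $[-1,1]^2$ the family has the form
\[
\dot\xi=a\,\xi,\qquad \dot\eta=-a\Lambda\,\eta,
\]
where $a>0$ and $\Lambda$ are smooth functions of $(\xi,\eta,\theta)$. Since the saddle is dissipative, we may assume $\Lambda>\lambda$ for a constant $\lambda>1$. Direct the axes so that the loop leaves $P$ through $(1,0)$ and returns through $(0,1)$.

Give the \emph{label} $x$ to both entry points $(x,1)$ and $(-x,-1)$. For $x\ne0$, one of the two trajectories with label $x$ leaves the square through the right side, at a point $(1,d_0(x))$. The other leaves through the left side, at a point $(-1,d_1(x))$. Put $d_i(0)=0$. Then $d_0$ is strictly increasing and $d_1$ is strictly decreasing.

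\begin{lemma}\label{lem:saddle}
The functions $d_i$ are $C^1$ in $(\theta,x)$, and both their partial derivatives vanish at $x=0$. They depend continuously on the family in the $C^1$ topology.
\end{lemma}

\begin{proof}
It is enough to consider $d_0$ for $x>0$. In the variables $s=\ln\xi$, $u=\ln\eta$ the trajectory satisfies
\[
du/ds=-\Lambda(e^s,e^u,\theta),\qquad u(s_0)=0,\qquad s_0=\ln x.
\]
Thus $u\le-\lambda(s-s_0)$ and $d_0=e^{u(0)}\le x^\lambda$. The coefficient $-e^u\Lambda_\eta$ of the variational equation has $L^1$ norm at most $\max|\Lambda_\eta|/\lambda$ on $[s_0,0]$. Hence $\partial u(0)/\partial s_0=O(1)$ and $\partial u(0)/\partial\theta=O(|s_0|)$. This gives
\[
\partial_xd_0=O(x^{\lambda-1}),\qquad \partial_\theta d_0=O(x^\lambda|\ln x|),
\]
uniformly for all nearby families. Away from $x=0$ the claims follow from smooth dependence of solutions on the data.
\end{proof}

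\subsubsection*{Constructing the pair}

For $|x|\le\delta_0$ and small $\theta$, follow the trajectory of $(1,d_0(x))$ along the loop until it comes back to the top side near $(0,1)$. Call the point of arrival $(f_{0,\theta}(x),1)$, and write $f=f_{0,0}$. For small $\delta_0$ these arcs do not meet the segments $[-\delta_0,\delta_0]\times\{\pm1\}$ earlier. We have $f(0)=f'(0)=0$. The derivative $\partial_\theta f_0$ at $\theta=x=0$ is the speed of splitting, and we choose the sign of $\theta$ to make it positive. Decreasing $\delta_0$, we get
\[
|\partial_xf_0|<\tfrac12,\qquad \partial_\theta f_0>m_0>0\qquad\text{for }\theta=0,\ |x|\le\delta_0.
\]

The free unstable separatrix leaves $P$ through $(-1,0)$. As it winds onto the loop, it passes through a point $(b,1)$ with $0<b<\delta_0/2$. Following nearby trajectories from $(-1,d_1(x))$ to the top side near this point, we obtain a $C^1$ map $g_\theta(x)$, defined for small $\theta$ and $x$, with $g_0(0)=b$. The maps $f_{0,\theta}$ and $g_\theta$ are strictly monotone. On one side of zero each of them is a holonomy of the top side to itself in an orientable surface. So both are increasing.

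We now let the free separatrix make many more turns. Put $b'=3b/2$, so that $f(b')<b<b'$. For a large integer $r$ set
\[
\delta=f^r(b'),\qquad I=[-\delta,\delta],\qquad f_{1,\theta}=f_{0,\theta}^{\,r}\circ g_\theta .
\]
Since $\delta\to0$ as $r\to\infty$, we may assume $g_0(I)\subset(f(b'),b')$. Then $f^j(g_0(I))$ lies to the right of $I$ for $j<r$, and
\[
f(I)\subset\intr I,\qquad f_{1,0}(I)\subset(f(\delta),\delta).
\]
At $\theta=0$ the chain rule gives
\begin{equation}\label{eq:turns}
\partial_xf_1\le2^{-r}\,\partial_xg,\qquad \partial_\theta f_1\ge m_0-2^{-r}|\partial_\theta g|.
\end{equation}
So for large $r$ all conditions~\eqref{eq:pair} hold at $\theta=0$.

Let $\Sigma=I\times\{1\}$ and $\Sigma'=I\times\{-1\}$. The arc of the free separatrix from $(-1,0)$ to $(b,1)$ misses $(0,\pm1)$. So for large $r$ the arcs that define $g_0|_I$ miss $\Sigma\cup\Sigma'$. Consequently, for $i=0,1$, the trajectory from the exit point with ordinate $d_i(x)$, $x\in I$, first meets $\Sigma\cup\Sigma'$ at $(f_i(x),1)$. This property and~\eqref{eq:pair} are open conditions, by Lemma~\ref{lem:saddle}. They persist for $\theta$ in a short segment $J_0$ and for all families close to $V$.

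\subsubsection*{The trapping region}

Let the \emph{cross} $X_\theta$ consist of the axes in the square and of the arcs that traverse the square from $\Sigma\cup\Sigma'$. For $i=0,1$, let \emph{band} $i$ consist of the arcs just described, which lead from an exit side of the cross to $f_{i,\theta}(I)\subset\Sigma$. A trajectory can enter the cross only through $\Sigma\cup\Sigma'$. Hence the bands are disjoint embedded rectangles that meet the cross only at their ends. The union $Q_\theta$ of the cross and the bands is compact and forward invariant. In $Q_\theta$ the description of the trajectories in (a) is clear from the construction.

Let $\varphi^t$ be the flow of $v$, and let $G=\bigcup_{t\ge0}\varphi^t(\intr X_0)$. This is an open forward invariant subset of $Q_0$. Every trajectory in $Q_0$ enters it, since $f_{i,0}(I)\subset\intr I$. By compactness, $B=\varphi^{t_*}(Q_0)\subset G$ for some $t_*>0$. Note that $B\supset W^u(P)$. Take a smooth function $\psi\ge0$ with zero set $B$, and put
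\[
F(p)=\int_0^{t_*}\psi(\varphi^tp)\,dt .
\]
On $Q_0$ the function $F$ vanishes exactly on $B$, and its derivative along $v$ equals $-\psi$. So for small $\varepsilon>0$ the set $U=\{p\in Q_0:F(p)\le\varepsilon\}$ is a trapping region for $v$, with $B\subset\intr U$ and $U\subset G$.

These inclusions of compact sets in open ones survive a small perturbation, and so does transversality to $\partial U$. After shortening $J_0$, for $V$ and all nearby families, $U$ is a trapping region, $U\subset Q_\theta$, and the time-$t_*$ map sends $Q_\theta$ into $U$. This proves (a) and (b).

\subsubsection*{Lifting a conjugacy}

Give each arc in the cross the label of its entry point, give the axes the label $0$, and carry the labels along the bands. The label $x$ of a point $(\xi,\eta)$ is continuous at the axes too, because $|x|\le|\xi|$ and $|d_i(x)|\le|\eta|$, where $i$ is its exit side. Define the \emph{height} on the cross by
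\[
\ell=\frac{1-|\eta|}{(1-|\eta|)+(1-|\xi|)} .
\]
It increases strictly from $0$ to $1$ along each arc of the cross. It does the same along each broken line made of a stable and an unstable half-axis, and $\ell(P)=1/2$. Along each arc of a band, let $\ell$ increase from $1$ to $2$ affinely in time.

Cut $Q_\theta$ along $\Sigma$ and along the set of label $0$. We get four closed rectangles, each a quadrant of the cross followed by half of a band. Label and height map each of them bijectively onto $[0,\delta]\times[0,2]$ or $[-\delta,0]\times[0,2]$, continuously in the point and in $\theta$. By compactness, $Q=\bigcup_{\theta\in J}\{\theta\}\times Q_\theta$ is the quotient of four boxes with coordinates $(\theta,x,\ell)$ by two kinds of gluing:
\begin{itemize}
\item points with label $0$ and equal $\theta$ and $\ell$ are glued along the half-axes and the middle arcs of the bands, in a pattern that is the same for all families;
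\item the point $(\theta,x,2)$ of band $i$ is glued to the point $(\theta,f_{i,\theta}(x),0)$ of $\Sigma$.
\end{itemize}
Given a conjugacy of pairs, apply $(\theta,x,\ell)\mapsto(\tau(\theta),h_\theta(x),\ell)$ to each box. By the definition of conjugacy, this map and its inverse respect both kinds of gluing. So it descends to a homeomorphism $H\colon Q\to\tilde Q$, which sends oriented trajectories to oriented trajectories.

The set $A$ consists of the trajectories that have no initial point in $Q$, since the time-$t_*$ map sends $Q$ into $J\times U$. Hence $H(A)=\tilde A$, and Lemma~\ref{lem:crop} gives (c). This proves Proposition~\ref{prop:main} and Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:germs}}

\subsection{The vector fields}

Take the cross of the saddle $\dot\xi=\xi$, $\dot\eta=-2\eta$ with $\delta=1/10$. Attach two flow boxes as bands so that $f_0(x)=x|x|$ and $f_1(x)=1/20+x|x|$. The result is orientable, has Euler characteristic $-1$, and has one boundary component, as one sees by walking along the boundary. So it is a handle. The construction of Section~\ref{sec:proof} gives a trapping region $U_0$ in it. The flow retracts the handle onto $U_0$, so $U_0$ is a handle as well. The saddle has a loop. The free unstable separatrix winds onto it, and so does every trajectory that enters $U_0$, except the free stable separatrix.

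Write $M=N\,\#\,\mathbb T^2$. Take on $N$ a Morse--Smale field without cycles, for example a generic gradient field. Choose a sink, and let $k$ be the number of saddle separatrices that tend to it. Inserting a saddle--source pair (a Cherry cell) into a small flow box in its basin, away from the separatrices, increases $k$ by two. So $k$ takes infinitely many values. Replace a small disk around the sink by $U_0$, in such a way that none of the $k$ separatrices is glued to the free stable separatrix of $P$. We obtain $v\in\orc(M)$. Let $V$ be a generic unfolding of $v$.

\subsection{Germs of bifurcation diagrams}

At $\theta=0$ each of the $k$ separatrices winds onto the loop. Let $e_j(\theta)$ be the continuation of a point where the $j$-th one crosses $\Sigma$. By the estimate~\eqref{eq:turns}, with $e_j$ in place of $g$, a late enough crossing satisfies $e_j(0)>0$ and $e_j'(0)>0$. Shorten $J$ so that $e_j>0$ and $e_j'>0$ on $J$, and consider any family close to $V$.

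If $J$ is short, the field outside $U_0$ keeps its Morse--Smale structure, the free stable separatrix of $P$ comes from a source, and every trajectory in $U_0$ enters $U$. By Section~\ref{sec:diagram}, the bifurcation diagram of the family on $J\times M$ therefore consists of $J\cap c^{-1}(K)$ and of the parameters at which the orbit of some $e_j(\theta)$ hits $0$, creating a saddle connection. There are no such parameters with $c(\theta)\le0$, since $f_{0,\theta}$ then maps positive points to positive points.

Let $c(\theta)$ run over the closure $[\alpha,\beta]$ of the plateau of a cycle $\Gamma$ that uses both branches. The point $\pi_\theta^{-1}(e_j(\theta))$ is never on $\Gamma$, because its trajectory comes from another saddle. So it stays in one component of $Z\setminus\Gamma$. By Step~1 of Lemma~\ref{lem:attract}, its orbit first enters $(\alpha,\beta)$ under a composition $L_\omega$ that does not depend on $\theta$. By Step~2, it can hit $c(\theta)$ only at that moment. Thus the connection occurs exactly when
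\[
f_{\omega,\theta}(e_j(\theta))=0 .
\]
The left side is strictly increasing in $\theta$, and it has opposite signs at $c(\theta)=\alpha$ and $c(\theta)=\beta$. So there is exactly one solution. Different $j$ give different solutions, because a stable separatrix of $P$ is a single trajectory.

Hence, for every family close to $V$, the germ of the diagram at $c^{-1}(0)$ is a one-sided Cantor set with $k$ isolated points in each gap. For two families with the same $k$, the homeomorphism $\tilde c^{\,-1}\circ c$ matches the Cantor sets, and it can be adjusted in each gap to match the isolated points. For different $k$ the germs are not equivalent: a homeomorphism must match the sets of non-isolated points, and so it preserves the number of isolated points in a gap.\qed

\end{document}
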